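# Learning Infinite Topic Hierarchies under the Nested Chinese Restaurant Process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hierarchical latent Dirichlet allocation (hLDA) places topics on an infinitely deep, infinitely branching tree. Existing identifiability theory for topic hierarchies treats finite trees and relies on low-dimensional supports, which disappear at infinite depth. We prove that, on any vocabulary of at least three words, the law of the documents determines the whole infinite hierarchy: its topics, edges, branch probabilities and level parameters. Uniqueness holds within a class containing almost every assignment of topics to every light-tailed tree, and it fails without a restriction on the class. Under the nested Chinese restaurant process prior, the posterior is consistent at almost every hierarchy if and only if the document length tends to infinity. With $m$ documents of length $n$, each topic is then learned at rate $m^{-1/2+\epsilon}+n^{-A}$ for all $\epsilon,A>0$, whatever its depth. The exponent $1/2$ cannot be increased.

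## 1 Introduction

A topic model explains a corpus through latent distributions on the vocabulary, called topics, which each document mixes in its own proportions. In latent Dirichlet allocation (LDA; Blei, Ng and Jordan, 2003) the topics form a finite unordered list. The hLDA model of Blei, Griffiths and Jordan (2010) arranges them on a rooted tree, and each document uses the topics along one path. The nested Chinese restaurant process (nCRP) prior bounds neither the depth nor the branching, so that the hierarchy can be inferred from the data.

Interpreting the inferred tree presupposes that the data determine it. Chakraborty, Lei and Nguyen (2024) raised this question. To make it tractable they replaced hLDA by a parametric model on a finite tree. They proved identifiability when distinct paths span distinct affine spaces. For a known tree of depth $J$ and Dirichlet parameter $\alpha$, they obtained the contraction rate
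$$\big[\log(m\vee n)\,(m^{-1}+n^{-1})\big]^{1/(2[(1\vee\alpha)J-1])}.$$

This paper answers the question for hLDA itself. The geometry of supports is of no help there. Every path spans the whole vocabulary simplex, there are uncountably many paths, and the topics at each positive depth are dense. We show that the hierarchy is instead recorded in the *singularities* of the latent mixing measure. A topic at depth $k$ produces a singularity whose order is an affine function of $k$. These singularities are dense, but they can be separated from one another.

There are three contributions.

1. **Identifiability** of the entire infinite hierarchy, for every light-tailed tree and almost every choice of topics (Theorem 1). We also construct non-identifiable hierarchies arbitrarily close to a typical one (Theorem 2).
2. **A characterization of posterior consistency.** At prior-almost every truth, consistency holds exactly when the document length is unbounded (Theorem 3).
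3. **A nearly parametric contraction rate** for every topic, with the tree unknown and with an exponent that does not depend on depth (Theorems 4 and 5).

Section 2 gives background and Section 3 defines the model. Identifiability is treated in Section 4 and the posterior in Section 5. Section 6 lists what remains open. All proofs are in the appendices.

**Notations.** The vocabulary is $[V]=\{1,\dots,V\}$ with $V\ge3$, and $\Delta$ is the simplex of distributions on $[V]$. The $j$th coordinate of $\theta\in\Delta$ is $\theta(j)$. The letter $i$ is the imaginary unit, $z=x+iy$ always has $y>0$, and complex powers are principal. We write $(a)_l=\Gamma(a+l)/\Gamma(a)$. Constants may change from line to line.

## 2 Preliminaries

### 2.1 Latent Dirichlet Allocation and related work

For finitely many topics, much is known. Anandkumar et al. (2012) recover linearly independent LDA topics from third moments. Nguyen (2015) proves contraction of the topic polytope as $m,n\to\infty$. Wang (2019) and Do et al. (2025) obtain rates for documents of fixed length under weaker assumptions. Chakraborty and Nguyen (2026) extend the affine-space argument to finite mixtures of noisy low-dimensional measures. On the nonparametric side, Nguyen (2016) studies the base measure of a hierarchical Dirichlet process, whose atoms carry no tree. We know of no earlier identifiability or consistency theorem for the infinite tree of hLDA.

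Several of our tools are classical. Generalized Stieltjes transforms are the standard device for Dirichlet averages and random means (Carlson, 1977; Cifarelli and Regazzini, 1990; Pitman, 2018). Reading pointwise regularity from the boundary growth of such a transform is a wavelet technique (Holschneider and Tchamitchian, 1991). Vertices of polytopes were recovered from one-dimensional projections by Gravin et al. (2012). The passage from identifiability to consistency is due to Doob (1949).

### 2.2 Trees and flows

Let $\mathcal U=\bigcup_{k\ge0}\mathbb N^k$, with root $\emptyset$. A node $u\in\mathbb N^k$ has depth $|u|=k$ and children $u1,u2,\dots$. We write $v\prec u$ if $v$ is a proper ancestor of $u$.

A *flow* is a map $p:\mathcal U\to[0,1]$ with $p_\emptyset=1$ and $p_u=\sum_l p_{ul}$. Its tree is $\mathcal T=\{u:p_u>0\}$, and sums over nodes always run over $\mathcal T$. A flow defines a law $p(d\xi)$ on infinite paths $\xi=(\xi_0=\emptyset,\xi_1,\dots)$, under which $u$ is visited with probability $p_u$.

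**Definition 2.1.** A flow is *light-tailed* if $\sum_{|v|=k}p_v^\epsilon<\infty$ for all $k$ and all $\epsilon>0$.

Every flow on a finitely branching tree is light-tailed. The nCRP with parameter $\gamma$ draws independent paths from a random flow. In this flow, independently at each node, $p_{ul}/p_u=B_l\prod_{l'<l}(1-B_{l'})$ with i.i.d. $B_l\sim\mathrm{Beta}(1,\gamma)$. It is almost surely light-tailed, because
$$\mathbb E\sum_{|v|=k}p_v^\epsilon=\Big(\frac{\mathbb EB_1^\epsilon}{1-\mathbb E(1-B_1)^\epsilon}\Big)^k<\infty .$$

## 3 Hierarchical LDA

### 3.1 Model formulation

A parameter is $\omega=(a,b,p,\theta)$, where $a,b>0$, $p$ is a flow, and $\theta:\mathcal U\to\Delta$ assigns the topics. The parameter space $\Omega$ carries the product topology. A document is generated by
$$\xi\sim p,\qquad S_0,S_1,\dots\overset{iid}\sim\mathrm{Beta}(b,a),\qquad \eta=\sum_{k\ge0}S_0\cdots S_{k-1}(1-S_k)\,\theta_{\xi_k},\tag{1}$$
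with $\xi$ independent of the $S_k$. Given $\eta$, its words are i.i.d. with law $\eta$. Equivalently, each word picks a level according to the stick-breaking weights and is drawn from the topic at that level. This is the model of Blei, Griffiths and Jordan (2010), who parametrize the level weights by $a/(a+b)$ and $a+b$.

Let $G_\omega$ be the law of $\eta$, and let $P_{n,\omega}$ be the law of a document of $n$ words. Truncation of (1) and Scheffé's lemma show that $\omega\mapsto G_\omega$ is weakly continuous.

**Definition 3.1.** Two parameters have *identical hierarchies*, written $\omega\cong\omega'$, if $(a,b)=(a',b')$ and some isomorphism of rooted trees $\mathcal T\to\mathcal T'$ preserves the flow and the topics.

### 3.2 Model's geometry

For a point $t$ and a probability measure $\mu$, let $T_t\mu$ be the law of $(1-S)t+SY$, where $S\sim\mathrm{Beta}(b,a)$ and $Y\sim\mu$ are independent. Extend $T_t$ linearly. Let $\mu(t_0,t_1,\dots)$ be the law of the series in (1) with $t_k$ in place of $\theta_{\xi_k}$. Then $\mu(t_0,t_1,\dots)=T_{t_0}\mu(t_1,t_2,\dots)$.

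For $u\in\mathcal T$ of depth $k$, the measure generated strictly below $u$ is
$$H_u=p_u^{-1}\int_{\xi_k=u}\mu(\theta_{\xi_{k+1}},\theta_{\xi_{k+2}},\dots)\,p(d\xi).$$
If $u_0\prec\dots\prec u_k=u$, the paths through $u$ contribute to $G_\omega$ the measure
$$p_u\,T_{\theta_{u_0}}\cdots T_{\theta_{u_k}}H_u.\tag{2}$$
The operator $T_t$ creates a singularity of order $b$ at $t$, and it raises the order of every other singularity by $a$. This suggests that (2) has a singularity of order $b+ka$ at $\theta_u$. The difficulty is to detect it among the stronger singularities of shallower nodes, which accumulate at $\theta_u$.

## 4 Identifiability

### 4.1 Singularities of the mixing measure

For a finite measure $\mu$ on $\mathbb R$ and $s>0$, define
$$\Phi_s^\mu(z)=\Gamma(s)\int\big(y+i(t-x)\big)^{-s}\mu(dt),\qquad \kappa=\frac{\Gamma(a+b)}{\Gamma(b)}.$$

**Definition 4.1.** Let $\beta>0$. The measure $\mu$ has *order $\beta$ and coefficient $c$ at $x$* if, for every integer $J\ge1$ and every $s>\beta+J$, there is a polynomial $P$ of degree less than $J$ such that
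$$y^{s-\beta}\Phi^\mu_s(x+iy)=P(y)+O(y^J)\quad(y\downarrow0),\qquad P(0)=c\,\Gamma(s-\beta).$$
If $c\neq0$, we call $x$ a *singular point*; then $\beta$ and $c$ are unique. The measure is *$\beta$-bounded at $x$* if $y^{s-\beta}\Phi_s^\mu(x+iy)=O(1)$ as $y\downarrow0$ for every $s>\beta$.

Given $\lambda\in\mathbb R^V$, put $x_u=\lambda\cdot\theta_u$. Let $G^\lambda$ and $H_u^\lambda$ be the images of $G_\omega$ and $H_u$ under $\eta\mapsto\lambda\cdot\eta$, and put
$$Z_u=\lim_{y\downarrow0}\Phi_b^{H_u^\lambda}(x_u+iy).$$
Our basic condition says that nodes of appreciable probability are not extremely close to each other.

**(R1)** For all $k,M\in\mathbb N$, $\displaystyle\sum_{v\ne w,\ |v|,|w|\le k}p_vp_w|x_v-x_w|^{-M}<\infty$.

**Proposition 1.** *Let $p$ be light-tailed and let (R1) hold.*

*(a) For each $u\in\mathcal T$, the limit $Z_u$ exists, and $G^\lambda$ has order $b+|u|a$ at $x_u$ with coefficient*
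$$c_u=\frac{\kappa^{|u|+1}}{\Gamma(a)}\;p_uZ_u\prod_{v\prec u}\big(i(x_v-x_u)\big)^{-a}.\tag{3}$$

*(b) $G^\lambda$ has no singular point outside $\{x_u:u\in\mathcal T\}$.*

Call $\lambda$ *regular* for $\omega$ if (R1) and the next two conditions hold.

**(R2)** $Z_u\ne0$ for all $u\in\mathcal T$.

**(R3)** There are numbers $\zeta_0,\zeta_1,\dots$, not all zero, such that for all $u\in\mathcal T$ and $j\ge0$,
$$\lim_{K\to\infty}\frac1K\sum_{k=|u|}^{|u|+K-1}\ \sum_{w\succeq u,\ |w|=k}x_w^j\,p_wZ_w=\zeta_j\,p_u,$$
with absolutely convergent inner sums.

To detect edges we make two topics collide. For $v,w\in\mathcal T$ with $|w|=|v|+1$, let
$$\lambda_{vw}=\big(\theta_w(2)-\theta_v(2),\ \theta_v(1)-\theta_w(1),\ 0,\dots,0\big).$$
In this direction $x_v=x_w$. Say that $x$ is *remote* from a set $\mathcal N$ of nodes if $\sum_{u\in\mathcal N,|u|\le k}p_u|x-x_u|^{-M}<\infty$ for all $k,M$.

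**(E)** For every such pair $v,w$, in the direction $\lambda_{vw}$, the point $x_w$ is remote from $\mathcal T\setminus\{v,w\}$, and $Z_w\ne0$.

**Proposition 2.** *Under (E), $w$ is a child of $v$ if and only if $G^{\lambda_{vw}}$ fails to be $(b+|v|a)$-bounded at $x_w$.*

### 4.2 Identifiability theorems

Let $\Omega^*$ be the set of $\omega$ for which $p$ is light-tailed, Lebesgue-almost every $\lambda$ is regular, and (E) holds. Regularity is a Borel condition on $(\omega,\lambda)$, so $\Omega^*$ is Borel by Fubini's theorem.

Call a law $\nu$ on $\Delta$ *admissible* if it has a Lebesgue density in $L^q$ for some $q>1$. All Dirichlet laws are admissible.

**Theorem 1.**

*(a) Let $a,b>0$, let $p$ be any light-tailed flow, and let the topics be i.i.d. from any admissible law. Then $(a,b,p,\theta)\in\Omega^*$ almost surely.*

*(b) For $\omega,\omega'\in\Omega^*$, we have $P_{n,\omega}=P_{n,\omega'}$ for all $n$ if and only if $\omega\cong\omega'$.*

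*Proof sketch.* The singular points of the projections give the topics. Their orders give $a$, $b$ and the depths. Proposition 2 gives the edges. Formula (3) then gives the products $p_uZ_u$, and (R3), which is an ergodic theorem along paths, removes the unknown factors $Z_u$.

**Remark 1.** The flow in part (a) is deterministic, and no branching is required of it. The two parameters in part (b) may come from different trees and different laws $\nu$. No relation between vocabulary size and depth is needed.

The restriction to a class such as $\Omega^*$ cannot be dropped.

**Theorem 2.** *Suppose the topics of $\omega$ at any $V$ distinct nodes are affinely independent, and let $\epsilon>0$. There are $\omega_1,\omega_2$, each with pairwise distinct topics and with the same $(a,b)$ and root topic as $\omega$, such that $G_{\omega_1}=G_{\omega_2}$ and:*

1. *$\omega_1$ is obtained from $\omega$ by attaching to the root new subtrees of total probability less than $\epsilon$, and rescaling the old ones;*
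2. *$\omega_2$ shares only its root topic with $\omega_1$, and each child of its root has probability less than $\epsilon$.*

**Remark 2.** Hence no procedure is consistent at every hierarchy. Moreover, $d_{\rm TV}(P_{n,\omega},P_{n,\omega_2})\le\epsilon$ for all $n$, although $\omega_2$ stays far from $\omega$. So even at a typical truth, total variation does not control the distance to all competing hierarchies. The usual route from density estimation to parameter estimation is therefore unavailable.

## 5 Posterior Contraction Rates

The prior $\Pi$ is that of hLDA. The hyperparameters $(a,b,\gamma,\alpha)\in(0,\infty)^4$ have an arbitrary law, possibly a point mass. Given them, $p$ is the nCRP flow and the topics are i.i.d. $\mathrm{Dir}_V(\alpha)$, independent of $p$. We fix labels by listing siblings in decreasing order of probability. There are almost surely no ties, and the relabelled topics remain i.i.d.

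The corpus $\mathbf X_m$ consists of the first $n=n_m$ words of each of the first $m$ documents, where $n_m$ is nondecreasing.

### 5.1 Consistency

The posterior is *consistent at $\omega^*$* if $\Pi(\cdot\mid\mathbf X_m)\to\delta_{\omega^*}$ weakly, almost surely under $\omega^*$. This includes convergence of $a$, $b$, every topic and every branch probability.

**Theorem 3.** *If $n_m\to\infty$, the posterior is consistent at $\Pi$-almost every $\omega^*$. If $n_m$ is bounded, the set of $\omega^*$ at which it is consistent has $\Pi$-measure zero.*

### 5.2 Latent structure estimation

In view of Remark 2, we prove an inverse bound on restricted sets, and then show that the posterior concentrates on those sets. For a word $j$, let
$$D_n(\omega,\omega')=\int_0^{\sqrt n}\big|\mathbb E_\omega e^{-ir\eta(j)}-\mathbb E_{\omega'}e^{-ir\eta(j)}\big|\,\frac{dr}{(1+r)^2}.$$
By Lemma C.1, $D_n\le C\,d_{\rm TV}(P_{n,\omega},P_{n,\omega'})+Ce^{-cn}$.

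**Theorem 4.** *Fix a node $u$, a word $j$, and $\epsilon,A>0$. Write $\beta=b+|u|a$. Consider the parameters for which $p$ is light-tailed, $p_u>0$, and the $j$th coordinate direction is regular. They are covered by countably many closed sets $\mathcal B$, each having constants $h_0>0$ and $n_0$ with the following property. If $\omega,\omega'\in\mathcal B$, $|\beta-\beta'|\le1/2$, $n\ge n_0$, and $h=\theta_u(j)-\theta'_u(j)$ satisfies $n^{-A}\le|h|\le h_0$, then*
$$|h|^{1+\epsilon}\le D_n(\omega,\omega').$$

*Proof sketch.* Near a topic, $y^s\Phi_s$ expands to all orders in the powers $y^\beta,y^{\beta+1},\dots$. The rest of the tree affects only the coefficients and the remainder. Moving the topic by $h$ creates a new term of size $hy^{\beta-1}$. Richardson extrapolation isolates this term at a scale $y=|h|^\rho$, with $\rho$ as small as we please.

**Theorem 5.** *Let $n_m\to\infty$.*

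*(a) For $\Pi$-almost every $\omega^*$, almost surely under $\omega^*$, for every node $u$ and all $\epsilon,A>0$,*
$$\Pi\Big(\|\theta_u-\theta_u^*\|>m^{-1/2+\epsilon}+n_m^{-A}\ \Big|\ \mathbf X_m\Big)\to0 .$$

*(b) If $\delta_m=o((mn_m)^{-1/2})$, every possibly randomized estimator satisfies $\mathbb P(\|\hat\theta_u-\theta^*_u\|\le\delta_m)\to0$ when $\omega^*\sim\Pi$.*

**Remark 3.**

1. If $n_m\ge m^c$ for some $c>0$, however small, the rate is $m^{-1/2+\epsilon}$. Applying (b) to a posterior draw, with $n_m=\lceil m^c\rceil$ and $c$ small, shows that the exponent $1/2$ in (a) cannot be increased.
2. The statement concerns each fixed node. The sample size at which the rate sets in depends on the node and on the truth.
3. The finite model of Chakraborty, Lei and Nguyen (2024) has symmetric Dirichlet level weights, so it is not a special case of (1). Their rate holds at every point of the support of their prior. For hLDA, Theorem 2 rules out a statement of that kind.

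## 6 Conclusion

The infinite hierarchy of hLDA is determined by the documents for almost every tree, and the nCRP posterior learns each of its topics at almost the parametric rate. For the branch probabilities we have proved consistency but no rate, since their identification averages over arbitrarily deep nodes. Flows with polynomial tails, such as nested Pitman–Yor flows, are not covered. It also remains open to describe explicitly the truths at which the posterior is consistent.

## Appendix A. The transform

All measures in this appendix live on $\mathbb R$ and have mass at most one.

### A.1 Basic identities

Put $\hat\mu(r)=\int e^{-irt}\mu(dt)$. The gamma integral gives
$$\Phi_s(z)=\int_0^\infty r^{s-1}e^{-ry+irx}\hat\mu(r)\,dr,\qquad |\Phi_s(z)|\le\Gamma(s)y^{-s},\qquad -\partial_y\Phi_s=-i\partial_x\Phi_s=\Phi_{s+1}.\tag{A.1}$$
For $\sigma>0$ it also gives
$$\Phi_s(z)=\frac1{\Gamma(\sigma)}\int_0^\infty\tau^{\sigma-1}\Phi_{s+\sigma}(z+i\tau)\,d\tau.\tag{A.2}$$
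The range $\tau>1$ contributes at most $C(s,\sigma)$. On the other range we use, for $\chi\ge0$,
$$\int_0^1\tau^{\sigma-1}(y+\tau)^{-\chi}d\tau\le\frac2\sigma\,y^{-(\chi-\sigma/2)_+}.\tag{A.3}$$

For $w_1,w_2$ with positive real parts, $\mathbb E((1-S)w_1+Sw_2)^{-a-b}=w_1^{-a}w_2^{-b}$. For positive $w_1,w_2$ this classical identity follows from the beta–gamma decomposition, and it extends by analyticity. Consequently
$$\Phi_{a+b}^{T_t\mu}(z)=\kappa\,(y+i(t-x))^{-a}\,\Phi_b^\mu(z).\tag{A.4}$$
Differentiating $N$ times in $y$,
$$\Phi^{T_t\mu}_{a+b+N}(z)=\kappa\sum_{l=0}^N\binom Nl(a)_l\,(y+i(t-x))^{-a-l}\,\Phi^\mu_{b+N-l}(z).\tag{A.5}$$

We record two consequences of (A.2).

**(D1)** If $\Phi_s(x+iy)=O(y^{-\chi})$ as $y\downarrow0$, with $\chi\ge0$, then the same bound holds for every smaller $s>0$.

**(D2)** Both properties in Definition 4.1 need only be checked for an unbounded set of $s$ (for each $J$).

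For (D2), note that the remainder bound $Cy^{\beta+J-s}$ for $\Phi_s$ extends to all $y>0$ by (A.1). The integral operator in (A.2) sends $\Gamma(\chi)y^{-\chi}$ to $\Gamma(\chi-\sigma)y^{\sigma-\chi}$ when $\chi>\sigma$. So the expansion passes from $s$ to any $s-\sigma>\beta+J$, with the same $c$. Boundedness is the case $J=0$.

In particular, a measure of order $\beta$ at $x$ is $\beta'$-bounded there for all $0<\beta'\le\beta$.

### A.2 Smoothing

**Lemma A.1.** *For each $s>0$ there are $k,M\in\mathbb N$ and $C$, depending only on $a,b,s$, such that for every bounded sequence $(t_l)$ and all $z$,*
$$|\Phi_s^{\mu(t_0,t_1,\dots)}(z)|\le C\Big(1+\sum_{l<k}|z-t_l|^{-M}\Big).$$

*Proof.* Choose integers $N$ with $b+N>s$ and $k\ge2(b+N)/a$. Let $d(z)=\min(1,|z-t_0|,\dots,|z-t_{k-1}|)$, which is nondecreasing in $y$. Put $\mu_j=\mu(t_{k-j},t_{k-j+1},\dots)$ and $\chi_j=(b+N-ja/2)_+$. We claim that for $0\le j\le k$ and $0\le l\le N$,
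$$|\Phi_{b+l}^{\mu_j}(z)|\le C\,d(z)^{-j(a+N)}(1+y^{-\chi_j}).$$
For $j=0$ this follows from (A.1). If it holds for $j$, then (A.5) gives
$$|\Phi_{a+b+l}^{\mu_{j+1}}(z)|\le C\,d(z)^{-(j+1)(a+N)}(1+y^{-\chi_j}).$$
Now (A.2) and (A.3), with $\sigma=a$, give the claim for $j+1$. Since $\chi_k=0$, one more use of (A.2) passes from $b+N$ to $s$. ∎

A *piece* is a measure of the form $\int_B\mu(x_{\xi_j},x_{\xi_{j+1}},\dots)\,p(d\xi)$, where $B$ is a measurable set of paths and $j\ge0$. Its *nodes* are the $\xi_l$ with $\xi\in B$ and $l\ge j$. For example, $G^\lambda$ and $p_uH_u^\lambda$ are pieces. Integrating Lemma A.1 over $B$ shows that a piece $\mu$ with node set $\mathcal N$ satisfies
$$|\Phi_s^\mu(z)|\le C\Big(1+\sum_{v\in\mathcal N,\ |v|<j+k}p_v|z-x_v|^{-M}\Big).\tag{A.6}$$

Call $\mu$ *smooth at $x$* if every $\Phi_s^\mu$ is bounded on every cone $\{z:|\mathrm{Re}\,z-x|\le L\,\mathrm{Im}\,z\}$. Since $\Phi_s'=i\Phi_{s+1}$, each $\Phi_s^\mu$ then has a nontangential limit at $x$, and $y\mapsto\Phi_s^\mu(x+iy)$ is $C^\infty$ on $[0,1]$. Adding or removing a smooth summand affects neither property in Definition 4.1.

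In such a cone, $|x-t|\le(1+L)|z-t|$ for all real $t$. Thus (A.6) gives the following.

**Lemma A.2.** *A piece is smooth at every point that is remote from its nodes.*

### A.3 Creation and transport of singularities

**Lemma A.3.**

*(a) Let $\mu$ be smooth at $x$, and put $Z=\Phi_b^\mu(x+i0)$. Then $T_x\mu$ has order $b$ and coefficient $\kappa Z/\Gamma(a)$ at $x$. If $Z\ne0$, then $\Phi_b^{T_x\mu}(x+iy)$ is unbounded as $y\downarrow0$.*

*(b) If $\mu$ has order $\beta$ and coefficient $c$ at $x$, and $t\ne x$, then $T_t\mu$ has order $\beta+a$ and coefficient $\kappa(i(t-x))^{-a}c$ at $x$.*

*(c) If $t\neq x$ and $T_t\mu$ is $(\beta+a)$-bounded at $x$, then $\mu$ is $\beta$-bounded at $x$. If $T_x\mu$ is $b$-bounded at $x$, then $\Phi_b^\mu(x+iy)=O(1)$.*

*Proof.* (a) By (A.5), the function $y^{a+N}\Phi_{a+b+N}^{T_x\mu}(x+iy)$ is $C^\infty$ on $[0,1]$. Its value at $0$ is $\kappa(a)_NZ$. Taylor's theorem and (D2) give the first claim. By (A.2) and (A.4),
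$$\Phi_b^{T_x\mu}(x+iy)=\frac{\kappa Z}{\Gamma(a)}\int_0^1\frac{\tau^{a-1}}{(y+\tau)^a}\,d\tau+O(1),$$
and the integral diverges as $y\downarrow0$.

(b) Fix $J$, take $N>\beta+2J$, and multiply (A.5) by $y^{b+N-\beta}$. The factors $(y+i(t-x))^{-a-l}$ are $C^\infty$ on $[0,1]$. Each term with $l<J$ is therefore $y^l$ times a polynomial, up to $O(y^J)$. The terms with $l\ge J$ are $O(y^J)$, by (D1) applied to $\Phi^\mu_{b+N-J}=O(y^{\beta+J-b-N})$. The constant term is $\kappa(i(t-x))^{-a}c\,\Gamma(b+N-\beta)$. Apply (D2).

(c) Solve (A.4) for $\Phi_b^\mu$ and differentiate $N$ times, with $N>\beta$. For $t\ne x$, this writes $\Phi^\mu_{b+N}$ as a combination of the $\Phi^{T_t\mu}_{a+b+l}$, $l\le N$, with coefficients bounded near $y=0$. Each of these is $O(y^{\beta-b-N})$ by hypothesis and (D1). Apply (D2). For $t=x$, use $\Phi_b^\mu=\kappa^{-1}y^a\Phi_{a+b}^{T_x\mu}$. ∎

## Appendix B. Proofs in Section 4

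### B.1 Proof of Proposition 1

(a) By (R1), $x_u$ is remote from $\mathcal T\setminus\{u\}$. By Lemma A.2, both $H_u^\lambda$ and the contribution of the paths avoiding $u$ are smooth at $x_u$. The remaining paths contribute the projection of (2). Apply Lemma A.3(a) once and Lemma A.3(b) $|u|$ times.

(b) Suppose $x$ is a singular point of order $\beta$. For $s=\beta+2$, the function $y^2\Phi_s(x+iy)$ has a nonzero limit. By (A.6), there are $k,M$ and $c>0$ such that
$$\sum_{|v|<k}p_v|x+iy-x_v|^{-M}\ge cy^{-2}$$
for all small $y$. Nodes with $p_v<y^{2M}$ contribute at most $\sum_{|v|<k}p_v^{1/2}<\infty$. Nodes with $|x-x_v|>y^{1/M}$ contribute at most $k/y$.

Taking $y=2^{-j}$, we find for every large $j$ a node $v_j$ of depth less than $k$ with
$$p_{v_j}\ge2^{-2Mj},\qquad |x-x_{v_j}|\le2^{-j/M}.$$
If $v_j\ne v_{j+1}$, then
$$p_{v_j}p_{v_{j+1}}|x_{v_j}-x_{v_{j+1}}|^{-5M^2}\ge c_M2^{Mj}.$$
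By (R1) this happens for only finitely many $j$. So $v_j$ is eventually a fixed node $v$, and $x=x_v$. ∎

### B.2 Proof of Proposition 2

Put $\lambda=\lambda_{vw}$, $x=x_v=x_w$ and $\beta=b+|v|a$. By (E), no other node projects to $x$. The paths avoiding both $v$ and $w$ contribute a measure that is smooth at $x$.

Suppose $w$ is not a child of $v$. Then no path visits both nodes, and $H_v^\lambda$ and $H_w^\lambda$ are smooth at $x$. By Lemma A.3, the paths through $v$ and through $w$ contribute measures of orders $\beta$ and $\beta+a$. Hence $G^\lambda$ is $\beta$-bounded at $x$.

Suppose $w$ is a child of $v$ and $G^\lambda$ is $\beta$-bounded at $x$. Then so is the contribution of the paths through $v$. Repeated use of Lemma A.3(c) shows that $\Phi_b^{H_v^\lambda}(x+iy)$ is bounded. But $p_vH_v^\lambda$ is the sum of $p_wT_xH_w^\lambda$ and a piece that is smooth at $x$. Since $Z_w\ne0$, this contradicts Lemma A.3(a). ∎

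### B.3 Proof of Theorem 1(a)

We use the Luzin–Privalov theorem (Koosis, 1998, Ch. III): *an analytic function on the upper half-plane with nontangential limit zero on a set of positive Lebesgue measure vanishes identically.* For a probability measure $\mu$, the function $\Phi_b^\mu$ is not identically zero, because $y^b\Phi_b^\mu(iy)\to\Gamma(b)$ as $y\to\infty$.

**Lemma B.1.** *In the setting of Theorem 1(a), each fixed $\lambda$ that is not a multiple of $(1,\dots,1)$ is almost surely regular.*

*Proof.* The variables $x_u$ are i.i.d., bounded and absolutely continuous. Hölder's inequality gives $\mathbb P(|x_u-x|\le r)\le Cr^\delta$ with $\delta=1-1/q$. Hence
$$\sup_x\mathbb E|x_u-x|^{-\chi}<\infty\qquad(0<\chi<\delta).\tag{B.1}$$

*Condition (R1).* Take $\epsilon\in(0,1)$ with $M\epsilon<\delta$. By subadditivity and (B.1), the $\epsilon$th power of the sum in (R1) has expectation at most $C(\sum_{|v|\le k}p_v^\epsilon)^2<\infty$.

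*Condition (R2).* Condition on the topics strictly below $u$, which fixes $H_u^\lambda$. At each point remote from those nodes, $\Phi_b^{H_u^\lambda}$ has a nontangential limit by Lemma A.2. The remote points where this limit is zero form a Lebesgue-null set. The point $x_u$ is independent of these topics, has a density, and is almost surely remote from them. So $Z_u\ne0$ almost surely.

*Condition (R3), first step: a moment bound.* Let $t_0,t_1,\dots$ be i.i.d. copies of $x_u$, and set
$$\mathcal M(y)=\sup_x\big\|\Phi_b^{\mu(t_1,t_2,\dots)}(x+iy)\big\|_{L^2(\mathbb P)}\le\Gamma(b)y^{-b}.$$
Choose $0<\sigma<\min(a,\delta/2)$. Then $|z-t_1|^{-a}\le y^{\sigma-a}|x-t_1|^{-\sigma}$. Combine this with (A.4), independence, (B.1), (A.2) and Minkowski's inequality to get
$$\mathcal M(y)\le C+C\int_0^1\tau^{a-1}(y+\tau)^{\sigma-a}\mathcal M(y+\tau)\,d\tau\le C+C\int_0^1\tau^{\sigma-1}\mathcal M(y+\tau)\,d\tau .$$
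By (A.3), a bound $\mathcal M(y)\le C(1+y^{-\chi})$ improves to one with exponent $(\chi-\sigma/2)_+$. After finitely many steps, $\mathcal M$ is bounded.

*Second step: the constants $\zeta_j$.* By Lemma A.1, the limit
$$F(t_0,t_1,\dots)=\Phi_b^{\mu(t_1,t_2,\dots)}(t_0+i0)$$
exists almost surely. It lies in $L^2$ by Fatou's lemma.

The function $f(z)=\mathbb E\Phi_b^{\mu(t_1,t_2,\dots)}(z)$ is bounded and analytic, and it is the transform of a probability measure. So it has nontangential limits almost everywhere (Fatou's theorem), and almost all of them are nonzero. Uniform integrability gives $\mathbb E[F\mid t_0]=f(t_0+i0)\ne0$ almost surely.

The numbers $\zeta_j=\mathbb E[t_0^jF]$ are thus the moments of a nonzero, compactly supported complex measure. They are not all zero.

*Third step: averaging.* For a fixed path $\xi$ through $u$, let
$$A_K(\xi)=\frac1K\sum_{k=|u|}^{|u|+K-1}x_{\xi_k}^j\,F(x_{\xi_k},x_{\xi_{k+1}},\dots).$$
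Birkhoff's theorem gives $A_K(\xi)\to\zeta_j$ almost surely. The $L^2$ maximal ergodic inequality bounds $\mathbb E\sup_K|A_K(\xi)|$ by a constant independent of $\xi$. By Fubini's theorem and dominated convergence, almost surely
$$\int_{\xi_{|u|}=u}A_K(\xi)\,p(d\xi)\to\zeta_jp_u .$$

Finally, for $|w|=k$, Lemma A.1 and (R1) justify dominated convergence as $y\downarrow0$, which gives
$$p_wZ_w=\int_{\xi_k=w}F(x_{\xi_k},x_{\xi_{k+1}},\dots)\,p(d\xi).$$
So the integral of $A_K$ is the average in (R3). The inner sums converge absolutely, because $\mathbb E\sum_{|w|=k}p_w|Z_w|\le\mathbb E|F|$. ∎

By Fubini's theorem, almost surely almost every $\lambda$ is regular. It remains to verify (E) for a fixed pair $v,w$.

Almost surely, $\lambda_{vw}$ is nonzero. Its third coordinate is zero, so it is not a multiple of $(1,\dots,1)$. Given $\theta_v$ and $\theta_w$, the moment argument used for (R1) shows that $x_w$ is almost surely remote from all other nodes.

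Now condition instead on $\theta_w-\theta_v$ and on the topics strictly below $w$. This fixes $\lambda_{vw}$ and $H_w$, while $x_w$ still has a conditional density. The argument used for (R2) gives $Z_w\neq0$ almost surely. ∎

### B.4 Proof of Theorem 1(b)

Identical hierarchies clearly give the same document laws. Conversely, the laws $P_{n,\omega}$ determine all moments of $G_\omega$, so we may assume $G_\omega=G_{\omega'}$. Almost every $\lambda$ is regular for both parameters.

*Level parameters.* For such a $\lambda$, Proposition 1 and (R2) show that the singular set of $G^\lambda$ equals both $\{x_u\}_{u\in\mathcal T}$ and $\{x'_w\}_{w\in\mathcal T'}$. Comparing orders gives $\{b+ka\}_{k\ge0}=\{b'+ka'\}_{k\ge0}$. Hence $(a,b)=(a',b')$.

*Topics.* Fix $u\in\mathcal T$. Almost every $\lambda$ is orthogonal to one of the countably many vectors $\theta_u-\theta'_w$, so one of these vectors is zero. By (R1), the topics within each tree are distinct. By symmetry we obtain a bijection $\sigma:\mathcal T\to\mathcal T'$ with $\theta'_{\sigma u}=\theta_u$. It preserves orders, and hence depths.

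*Edges.* The criterion in Proposition 2 depends only on $G_\omega$, $(a,b)$, the two topics and their depths. So $\sigma$ is an isomorphism of rooted trees.

*Probabilities.* Fix a $\lambda$ that is regular for both parameters. Comparing the coefficients (3) gives $p_wZ_w=p'_{\sigma w}Z'_{\sigma w}$ for all $w$. By (R3), $\zeta_jp_u=\zeta'_jp'_{\sigma u}$ for all $u$ and $j$. At the root this reads $\zeta_j=\zeta_j'$. Choosing $j$ with $\zeta_j\ne0$ gives $p_u=p'_{\sigma u}$. ∎

### B.5 Proof of Theorem 2

*Absolute continuity.* Put $d=V-1$ and consider a path with topics $t_0,t_1,\dots$. Write
$$\eta=\sum_{l<d}W_lt_l+\Big(1-\sum_{l<d}W_l\Big)\eta',\qquad \eta'=(1-S_d)t_d+S_d\eta''.$$
The vector $(W_l)_{l<d}$ has a density and is independent of $\eta'$. Given $\eta''$, at most one value of $S_d$ puts $\eta'$ in the affine hull of $t_0,\dots,t_{d-1}$. So $\eta$ has a density on $\Delta$. Hence so do $G_\omega$ and $H_\emptyset$, which we identify with their densities.

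*Small copies.* For $x\in\Delta$ and $0<\delta<1$, take the flow of $\omega$ with the topics $(1-\delta)x+\delta\theta_u$. Let $g_{x,\delta}$ be the mixing density of this copy. Translations and dilations are continuous in $L^1$. So $x\mapsto g_{x,\delta}$ is $L^1$-continuous, and $\int g_{x,\delta}f(x)\,dx\to f$ in $L^1$ as $\delta\to0$, for every $f\in L^1(\Delta)$.

Discretize this integral over a fine partition of $\Delta$. We see that $f$ can be approximated arbitrarily well by a finite sum $\sum_lc_lg_{x_l,\delta}$, where $c_l$ is the integral of $f$ over the $l$th cell. Thus $\sum|c_l|\le\|f\|_1$, we may assume $\max|c_l|<\epsilon$, and $c_l\ge0$ if $f\ge0$. Choosing each $x_l$ outside a countable set keeps all new topics distinct from those of $\omega$ and from those used before.

*Iteration.* Apply this to $f_0=H_\emptyset$ and then to the successive remainders $f_k$, arranging that $\|f_k\|_1\le\epsilon2^{-k-1}$ for $k\ge1$. We obtain an absolutely convergent expansion $H_\emptyset=\sum_lc_lg_l$ in small copies. Its negative coefficients have total size $\epsilon_0\le\epsilon/2$. Therefore
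$$\frac{H_\emptyset+\sum_{c_l<0}|c_l|g_l}{1+\epsilon_0}=\frac{\sum_{c_l>0}c_lg_l}{1+\epsilon_0}.$$
Each side is a countable mixture of tree measures. Attach the trees on each side to a root with topic $\theta_\emptyset$. The left side gives $\omega_1$ and the right side gives $\omega_2$. ∎

## Appendix C. Proofs in Section 5

We work under the joint law in which $\omega^*\sim\Pi$ generates infinitely many infinite documents. By Fubini's theorem, an almost sure statement under this law holds almost surely under $\Pi$-almost every $\omega^*$.

### C.1 Proof of Theorem 3

Let $\Omega^{**}$ be the set of $\omega\in\Omega^*$ with $p_{u1}>p_{u2}>\cdots$ for all $u$. By Theorem 1, $\Pi(\Omega^{**})=1$ and $\omega\mapsto G_\omega$ is injective on $\Omega^{**}$. An injective Borel map between standard Borel spaces has a Borel image and a Borel inverse (Kechris, 1995, §15.A).

Suppose $n_m\to\infty$. The corpora $\mathbf X_m$ then increase to the full array of words. By the law of large numbers, this array determines the $\eta$ of every document, hence $G_{\omega^*}$, hence $\omega^*$. Martingale convergence gives, for each Borel set $\mathcal B$,
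$$\Pi(\mathcal B\mid\mathbf X_m)\to1_{\mathcal B}(\omega^*)\quad\text{almost surely.}\tag{C.1}$$
Applying this to a countable base of the topology proves consistency.

Suppose $n=\max_m n_m<\infty$. The law of the data then depends only on $P_{n,\omega^*}$. So $\omega\mapsto P_{n,\omega}$ is injective on the Borel set where the posterior is consistent. Assume this set has positive prior measure.

Choose $L>V^n$ nodes. By Fubini's theorem, we can fix all other parameters so that the section in these $L$ topics has positive Lebesgue measure. On this section $P_{n,\omega}$ is a polynomial map into a space of smaller dimension. Off a null algebraic set its rank is locally constant, so in local coordinates it is a projection with a nontrivial kernel. By Fubini's theorem, it is not injective on any set of positive measure. This is a contradiction. ∎

### C.2 Proof of Theorem 4

Let $\lambda$ be the $j$th coordinate direction, and put $\Psi_s(x,y)=y^s\Phi_s^{G^\lambda}(x+iy)$. Primes refer to $\omega'$. For integers $B,L\ge1$, set
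$$\rho=\min\Big\{\frac\epsilon{2B},\frac1{4A},\frac1{2B+2}\Big\},\qquad J=\lceil2/\rho\rceil,\qquad s=B+J+1.$$

Let $\mathcal B_{B,L}$ consist of the $\omega$ with $\beta\le B$ for which, on $0<y\le1$,
$$|\Psi_s(x_u,y)-y^\beta P(y)|\le Ly^J,\qquad |\Psi_{s+1}(x_u,y)-c_0y^\beta|\le Ly^{\beta+1}.\tag{C.2}$$
Here $P$ is some polynomial of degree less than $J$ with coefficients bounded by $L$, and $c_0$ is some number with $1/L\le|c_0|\le L$. These sets are closed, since $(P,c_0)$ ranges over a compact set. By Proposition 1(a) and (R2), they cover the stated parameters.

Take $\omega,\omega'\in\mathcal B_{B,L}$ as in the theorem. The constants below depend only on $B,L,\epsilon,A$. With $(Qg)(y)=g(2y)$, define
$$R=\prod_{l=0}^{J-1}(Q-2^{\beta+l})(Q-2^{\beta'+l}).$$
Then $Rg(y)$ is a combination of $g(y),g(2y),\dots,g(4^Jy)$ with bounded coefficients. The operator annihilates $y^{\beta+l}$ and $y^{\beta'+l}$ for $l<J$. Since $\beta'-1\le\beta-1/2$, it multiplies $y^{\beta'-1}$ by a number $r_0$ that is bounded away from zero.

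By (A.1) and Taylor's theorem,
$$\Psi'_s(x_u,y)=\Psi_s'(x_u',y)+ihy^{-1}\Psi'_{s+1}(x_u',y)+O(h^2y^{-2}).$$
Evaluate at $y=|h|^\rho$, taking $h_0$ so small that $4^Jy\le1$. By (C.2),
$$R\big[\Psi_s'(x_u,\cdot)-\Psi_s(x_u,\cdot)\big](y)=ihr_0c_0'y^{\beta'-1}+O\big(y^J+|h|y^{\beta'}+h^2y^{-2}\big).$$
We have $y^J\le h^2$ and $|h|y^{-1-\beta'}\le|h|^{1/2}$. So for small $h_0$ the first term dominates, and the modulus of the left side is at least $c|h|y^{B-1}$.

For an upper bound, split the integral in (A.1) at $r=\sqrt n$. For $y\le\tilde y\le1$ we have $\tilde y^sr^{s-1}e^{-r\tilde y}(1+r)^2\le C/y$. Hence
$$|\Psi_s'(x_u,\tilde y)-\Psi_s(x_u,\tilde y)|\le Cy^{-1}D_n+Ce^{-y\sqrt n/2}.$$
Since $|h|\ge n^{-A}$, we have $y\ge n^{-1/4}$. Combining the two bounds and using $\rho B\le\epsilon/2$ gives
$$c|h|^{1+\epsilon/2}\le D_n+e^{-n^{1/4}/2}.$$
For $n\ge n_0$, the last term is at most half of the left side. Decreasing $h_0$ absorbs the constant into $|h|^{\epsilon/2}$. ∎

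### C.3 Proof of Theorem 5

**Lemma C.1.** *For $0\le r\le\sqrt n$ there is a statistic $Y(r)$ of an $n$-word document such that $|Y(r)|\le e^2$ and $|\mathbb E_\omega Y(r)-\mathbb E_\omega e^{-ir\eta(j)}|\le Ce^{-cn}$ for all $\omega$. The constants are absolute.*

*Proof.* Let $N_l$ count word $j$ among the first $l$ words. Let $\Lambda\sim\mathrm{Poisson}(n/2)$ be independent of the document, and put $t=1-2ir/n$. Given $\eta$, the count $N_\Lambda$ is Poisson with mean $n\eta(j)/2$. So $\mathbb E[t^{N_\Lambda}\mid\eta]=e^{-ir\eta(j)}$.

Set $Y(r)=\sum_{l\le n}\mathbb P(\Lambda=l)\,t^{N_l}$. Since $|t|^2\le1+4/n$, we have $|Y(r)|\le e^2$. By Cauchy–Schwarz, the bias is at most
$$\big(\mathbb E(1+4/n)^\Lambda\big)^{1/2}\,\mathbb P(\Lambda>n)^{1/2}=e\,\mathbb P(\Lambda>n)^{1/2}\le Ce^{-cn}.\qquad∎$$

*Part (a).* Fix $u$, $j$ and rational $\epsilon\in(0,1)$, $A>0$. Let $\bar Y(r)$ be the average of $Y(r)$ over the $m$ documents, and put
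$$W_m(\omega)=\int_0^{\sqrt n}|\bar Y(r)-\mathbb E_\omega Y(r)|\,\frac{dr}{(1+r)^2}.$$
By the inequalities of Hoeffding and Minkowski, $\mathbb E_\omega W_m(\omega)^q\le C_qm^{-q/2}$ for all $q\ge1$ and all $\omega$. Taking $q=2/\epsilon$ gives
$$\mathbb E\,\Pi\big(W_m(\omega)>m^{-1/2+\epsilon}\mid\mathbf X_m\big)=\mathbb P\big(W_m(\omega^*)>m^{-1/2+\epsilon}\big)\le Cm^{-2}.$$
This bound is summable in $m$. Almost surely, therefore, the posterior probability of
$$D_n(\omega,\omega^*)\le2m^{-1/2+\epsilon}+Ce^{-cn}$$
tends to one.

By Lemma B.1, $\omega^*$ almost surely belongs to one of the countably many sets $\mathcal B$ of Theorem 4. By (C.1), the posterior probability of that set tends to one. By consistency, so does the posterior probability that $|\beta-\beta^*|\le1/2$ and $|\theta_u(j)-\theta_u^*(j)|\le h_0$.

On the intersection of these events, Theorem 4 gives, for large $m$,
$$|\theta_u(j)-\theta_u^*(j)|\le n^{-A}+\big(2m^{-1/2+\epsilon}+Ce^{-cn}\big)^{1/(1+\epsilon)}.$$
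There are countably many choices of $(u,j,\epsilon,A)$, with $\epsilon$ arbitrarily small and $A$ arbitrarily large. This proves (a).

*Part (b).* Let $v$ be a unit vector parallel to $\Delta$. Fix an integer $l$, and put $h_m=3l\delta_mv$. Given the paths and the levels of all words, at most $mn_m$ words are drawn from topic $u$. So for interior $\theta_u$, replacing $\theta_u$ by $\theta_u+h_m$ changes the law of the data by a Kullback–Leibler divergence of $O(mn_m\delta_m^2)=o(1)$. The prior density of $\theta_u$ changes by $o(1)$ in $L^1$ under the same translation.

By dominated convergence,
$$\mathbb P\big(\|\hat\theta_u-\theta_u^*-3l\delta_mv\|\le\delta_m\big)=\mathbb P\big(\|\hat\theta_u-\theta^*_u\|\le\delta_m\big)+o(1).$$
The events on the left are disjoint for $l=1,\dots,L$. So the upper limit of the probability on the right is at most $1/L$, for every $L$. ∎
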